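# The Felli–Schneider criterion for the fractional Caffarelli–Kohn–Nirenberg inequality in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when extremals of the fractional Caffarelli–Kohn–Nirenberg inequality are radial in every sufficiently large dimension, for all orders $s\in(0,1)$ and all subcritical exponents. There is a single threshold, and it is the value at which the radial minimizer loses linear stability. The same holds in every dimension $n\ge4$ when $s$ is small or the exponent is nearly critical. For all parameters with $n\ge4$, we locate the transition up to a factor $1+O(s/n)$.

## 1. Introduction

Let $n\ge2$, $0<s<1$, $2<q<q_*=\frac{2n}{n-2s}$ and $b=\frac nq-\frac n2+s$. Let $H_s$ be the sharp fractional Hardy constant. For $\lambda>-H_s$ consider
$$J_\lambda(v)=\frac{\|(-\Delta)^{s/2}v\|_2^2+\lambda\||x|^{-s}v\|_2^2}{\||x|^{-b}v\|_q^2},\qquad v\in\dot H^s(\mathbb R^n)\setminus\{0\}.$$
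The positivity of $\inf J_\lambda$ is the fractional Caffarelli–Kohn–Nirenberg inequality. An *extremal* is a minimizer of $J_\lambda$. A *radial minimizer* minimizes $J_\lambda$ among radial functions. Both exist [MN]. A radial minimizer is *stable* if the second variation of $J_\lambda$ at it is nonnegative on all of $\dot H^s$.

**Previous results.** For $s=1$, Catrina and Wang [CW] discovered symmetry breaking. Felli and Schneider [FS] showed that the radial minimizer is unstable for
$$\lambda>\lambda_{FS}=\frac{4(n-1)}{q^2-4}-\frac{(n-2)^2}4.$$
Dolbeault, Esteban and Loss [DEL] proved that extremals are radial for $\lambda\le\lambda_{FS}$.

For $s<1$ the radial minimizer is not explicit, and the flow method of [DEL] is unavailable. To my knowledge, the best results are the following.

- Extremals are radial for $\lambda\le0$, by symmetrization [GS, MN, ADG].
- Musina and Nazarov [MN] proved symmetry breaking for large $\lambda$. They left open whether the set of such $\lambda$ is connected, and had no conjecture for the threshold.
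- Ao, DelaTorre and González [ADG] found further regions of symmetry breaking and predicted a curve of Felli–Schneider type.
- De Nitti, Glaudo and König [DGK] obtained the only symmetry result for $\lambda>0$. If $\lambda$ is bounded and $q$ is close enough to $2$, then extremals are radial.

**New results.** Put
$$\bar\lambda=\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}\,\frac{q_*-q}{q-2},\qquad c_{n,s}=\frac{\Gamma(\frac n2)\,\Gamma(\frac{n+1}2-s)}{\Gamma(\frac{n+1}2)\,\Gamma(\frac n2-s)}.$$

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. If $n\ge4$ and $q_*-q\le\varepsilon_0$, there is $\lambda_*\in(0,\bar\lambda)$ such that:*

1. *for $-H_s<\lambda\le\lambda_*$, every extremal is radial;*
2. *for $\lambda>\lambda_*$, every radial minimizer is unstable, so no extremal is radial.*

*Moreover, $\lambda_*/\bar\lambda=c_{n,s}+o(s/n)$ as $q_*-q\to0$, uniformly in $n$ and $s$.*

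Since $q_*-2\le8s/n$, the hypothesis is automatic when $s/n\le\varepsilon_0/8$. **In particular, in all but finitely many dimensions, Theorem 1 settles the symmetry problem for all $s$, $q$ and $\lambda$.**

**Theorem 2.** *There is an absolute constant $C$ such that the following holds for all $n\ge4$, $0<s<1$ and $2<q<q_*$. Every extremal is radial if $\lambda\le e^{-Cs/n}\bar\lambda$. Every radial minimizer is unstable if $\lambda\ge\bar\lambda$.*

As a check, for $s=1$ one has $\lambda_{FS}/\bar\lambda=\frac{n-2}n\frac{q_*+q}{q+2}$, which equals $c_{n,1}$ at $q=q_*$.

The constant $\varepsilon_0$ comes from compactness and is not explicit. I do not prove the sharp criterion for $n=2,3$, nor when $q_*-q>\varepsilon_0$ in the other low dimensions.

**Method.** When $q_*-q$ is small, $J_\lambda$ is almost constant along a noncompact family of Sobolev bubbles. An identity of Kazdan–Warner type factors out the small parameter exactly, so that only leading-order information on minimizers is needed. We obtain this information uniformly in $n,s,q$ from logarithmic Sobolev inequalities carried by the minimizers themselves.

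## 2. The problem on the cylinder

From now on $n\ge4$. Write
$$a=\tfrac n2-s,\quad p=q-1,\quad \gamma=q-2,\quad \gamma_*=q_*-2=\tfrac{2s}a,\quad \varepsilon=q_*-q,\quad \ell(x)=\frac{x^\gamma-1}\gamma .$$
Then $a>1$, $q_*<4$ and $\gamma+\varepsilon=\gamma_*\asymp s/n$. Unless stated otherwise, constants are independent of $n,s,q,\lambda$.

Set $v(x)=|x|^{-a}u(t,\omega)$, where $t=-\log|x|$ and $\omega=x/|x|$. Put
$$T=\sqrt n\,t,\qquad X_i=\sqrt n\,\omega_i,\qquad B=(\cosh t)^{-a}.$$
Note that $e^{-T^2/4}\le B\le1/\cosh(T/2)$. Let $d\omega$ be the uniform probability measure. Let $m$ be the multiple of $dT\,d\omega$ for which $\nu=B^{q_*}m$ is a probability measure; the multiple is $\asymp1$. The norms $\|\cdot\|_k$ refer to $m$.

Divide $(-\Delta)^s$ and $\lambda$ by $\Gamma(\frac n2+s)/\Gamma(\frac n2-s)$, so that now $\bar\lambda=\varepsilon/\gamma$. Up to a constant factor, $J_\lambda$ becomes $\langle u,(P+\lambda)u\rangle/\|u\|_q^2$ on $H^s(\mathbb R\times\mathbb S^{n-1})$. Denote its infimum by $S(\lambda)$ and its radial infimum by $S_{\rm rad}(\lambda)$. Here [FLS; ADG, §2]
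$$\langle u,Pu\rangle=H\|u\|_2^2+\frac12\iint K\,(u-\tilde u)^2,\qquad K=\text{const}\cdot\big(\cosh(t-\tilde t)-\omega\cdot\tilde\omega\big)^{-\frac n2-s}.\tag{2.1}$$
A tilde denotes evaluation at the second point.

On spherical harmonics of degree $k$, the operator $P$ is a Fourier multiplier $\Theta_k(\xi)$ in $t$. It is proportional to $|\Gamma(\frac{a+k+i\xi}2+s)/\Gamma(\frac{a+k+i\xi}2)|^2$, and $\Theta_0(0)=H$. Gauss's integral for $\Gamma'/\Gamma$ gives
$$\log\frac{\Theta_k(\xi)}H=2\int_0^\infty(1-e^{-kr}\cos\xi r)\,\vartheta(r)\frac{dr}r,\qquad \vartheta(r)=e^{-(\frac n2-1)r}\frac{\sinh sr}{\sinh r}.\tag{2.2}$$
With the duplication formula it also gives $\log H=-\int_0^\infty(1-e^{-r})\vartheta\,dr/r$. Since $se^{-nr/2}\le\vartheta\le se^{-(n/2-1)r}$,
$$\tfrac12\le H<1,\qquad 1-H\le\gamma_*,\qquad \int K\,(T-\tilde T)^2\,d\tilde m=n\Theta_0''(0)\le C\gamma_*.\tag{2.3}$$

For $0<\alpha<a$, analytic continuation gives $Pe^{\pm\alpha t}=\Theta_0(i\alpha)e^{\pm\alpha t}$ with $\Theta_0(i\alpha)>0$. The minimum of these two solutions is a weak supersolution, as one sees by truncating $K$ near the diagonal. Together with (2.2), this gives
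$$Pe^{-\alpha|t|}\ge\Theta_0(i\alpha)e^{-\alpha|t|},\qquad \Theta_0\big(\tfrac38i\sqrt n\big)\ge H\Big(1-\frac{9n}{16(n-2)^2}\Big)^s\ge e^{-C\gamma_*}.\tag{2.4}$$

The sharp Sobolev inequality of Lieb and Beckner [L, B1] on $\mathbb S^N$, with probability measure and $2<r<\infty$, reads
$$\|f\|_{L^r}^2\le\sum_k\pi_k(N,r)\|f_k\|_{L^2}^2,\qquad \pi_k(N,r)=\frac{(N-N/r)_k}{(N/r)_k}.\tag{2.5}$$
Here $f_k$ is the component of degree $k$. The map $y=(\omega/\cosh t,\tanh t)$ sends $\nu$ to the uniform measure on $\mathbb S^n$, and
$$\langle Bf,P(Bf)\rangle=\sum_k\pi_k(n,q_*)\|f_k\|^2_{L^2(\nu)}.$$
Thus $\operatorname{def}(u):=\langle u,Pu\rangle-\|u\|_{q_*}^2$ is nonnegative and vanishes at $B$.

By a *minimizer* we mean an extremal or a radial minimizer, normalized by $u>0$ and $\|u\|_q=1$. It solves $Pu+\lambda u=Su^p$ with $S=J_\lambda(u)$. We associate with it
$$\mu=u^qm,\qquad L=P+\lambda-pSu^\gamma,\qquad W=\frac{u^{-\gamma}-1}\gamma .$$
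Let $\Omega=\omega_1\partial_{\omega_n}-\omega_n\partial_{\omega_1}$.

**Lemma 1.** *Let $u$ be a minimizer with $\lambda>0$. After a translation and a rotation, $u=u(t,\omega_n)$ is even in $t$, nonincreasing in $|t|$ and nondecreasing in $\omega_n$. The functions $u_t$, $\Omega u$ and*
$$D_iu=(a\cosh t\;u+\sinh t\;u_t)\,\omega_i-\cosh t\,(\nabla_\omega u)_i$$
*belong to $H^{2s}$. They satisfy $Lu_t=L\Omega u=0$ and*
$$LD_iu=a\cosh t\;\omega_i\,(\varepsilon Su^p-\gamma_*\lambda u).\tag{2.6}$$

*Proof.* Polarization with respect to a reflection in $t$ or in $\omega$ preserves $L^k$ norms and the radial class. It strictly lowers (2.1) unless $u$ minus its reflection has one sign on the half-cylinder. Put $t=0$ at a median of $\mu$, and make $\int\omega\,d\mu$ a nonnegative multiple of the $n$th unit vector. Comparing the masses, respectively the first moments, of the two halves determines that sign. This gives the symmetry and monotonicity.

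The remaining bounds in this proof need not be uniform. Suppose $w\in H^s$ and $|(P+\lambda)w|\le pSu^\gamma|w|$. Kato's inequality gives $|w|\le pS\,P^{-1}(u^\gamma|w|)$. The kernel of $P^{-1}$ is a multiple of $(\cosh(t-\tilde t)-\omega\cdot\tilde\omega)^{-a}$, which lies in $L^r$ for $1\le r<n/(2a)$. Since $q/\gamma>n/(2s)$, iterating Young's inequality shows that $w$ is bounded and vanishes at infinity. In particular, $u$ does. Hence $P|w|\le0$ for large $|t|$, and comparison using (2.4) gives $w=O(e^{-\alpha|t|})$ for all $\alpha<a$.

As $u$ is bounded, bootstrapping gives $u\in H^{1+2s}$. Its derivatives along translations and rotations therefore lie in $\ker L$ and have the decay just proved. Since $a>1$, we get $e^{|t|}(u+|\nabla u|)\in L^2$.

Now apply $-\partial_{x_i}$ to the equation in $\mathbb R^n\setminus\{0\}$, and use $bq=a\varepsilon$ and $2s=a\gamma_*$. In distributions,
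$$L\big(e^t[(au+u_t)\omega_i-(\nabla_\omega u)_i]\big)=ae^t\omega_i(\varepsilon Su^p-\gamma_*\lambda u).$$
The right side and the argument of $L$ are in $L^2$, and $C_c^\infty$ is a core for $P$. So the argument is in $H^{2s}$. Its even part in $t$ is $D_iu$. ∎

We always use the position given by Lemma 1. Write $|h|_k$ for the norm in $L^k(\mu)$. The ground state representation (cf. [FLS]) is
$$\langle uh,(P+\lambda)uh\rangle=S\big(|h|_2^2+\gamma\mathcal E(h)\big),\qquad \mathcal E(h)=\frac1{2\gamma S}\iint Ku\tilde u\,(h-\tilde h)^2.\tag{2.7}$$
Here $\mathcal E$ is a Dirichlet form on $L^2(\mu)$ with domain $\{h:uh\in H^s\}$. Let $\mathcal L\ge0$ be its operator, so that $L(uh)=\gamma Su^p(\mathcal L-1)h$. It has compact resolvent because $u\to0$ at infinity. Equations and inequalities involving $\mathcal L$ are meant weakly. We use Kato's inequality $\mathcal L\varphi(h)\le\varphi'(h)\mathcal Lh$ for convex Lipschitz $\varphi$.

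By (2.7), stability is the Poincaré inequality $\operatorname{Var}_\mu h\le\mathcal E(h)$.

## 3. Two preliminary bounds

**Lemma 2.** *Let $\lambda>0$.*

*(a) A radial minimizer satisfies*
$$\sum_{i=1}^{n+1}\mathcal E(y_i)<\frac{\gamma_*}{(1+\lambda)\gamma}.\tag{3.1}$$
*If it is stable, then $\lambda<\bar\lambda$.*

*(b) If a nonradial extremal exists, then $(1+\lambda)\gamma\ge c\gamma_*$.*

*Proof.* (a) We use the test functions of Frank and Lieb [FL]. With $f=u/B$,
$$\gamma S\sum_i\mathcal E(y_i)=\iint M(y,\tilde y)f\tilde f\,d\nu\,d\tilde\nu,\qquad M=\text{const}\cdot|y-\tilde y|^{2-n-2s}.$$
The same formula for the bubble $B$ shows that $\int M\,d\tilde\nu=\pi_1(n,q_*)-1=\gamma_*$. So the double integral is at most $\gamma_*\int f^2d\nu$. Also $\int f^2d\nu\le\langle u,Pu\rangle$ and $\int f^2d\nu<\|u\|_2^2$, whence $(1+\lambda)\int f^2d\nu<S$. This proves (3.1).

Each $y_i$ has $\mu$-mean zero and $\sum y_i^2=1$. Stability therefore makes the left side of (3.1) at least $1$.

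(b) Let $\delta_k=\frac{n-2}{n-2+2k}$ and $x_k=1+2k/n$. Since $\sinh(sr)/\sinh r$ decreases, $e^{-kr}\vartheta(r)\ge\vartheta(r/\delta_k)$. Hence (2.2) gives $\Theta_k(\xi)\ge x_k^{2s}\Theta_0(\delta_k\xi)$. By the weighted AM–GM inequality and $\Theta_0\ge H$,
$$\Theta_k(\xi)+\lambda\ge x_k^{2sH/(H+\lambda)}\big(\Theta_0(\delta_k\xi)+\lambda\big).$$

Let $u_{k,i}(t)$ be the coefficients of any $u\in H^s$ in orthonormal spherical harmonics. Apply (2.5) on $\mathbb S^{n-1}$, then the triangle inequality in $L^{q/2}(\mathbb R)$, and then the radial inequality to $u_{k,i}(\delta_kt)$. With a unitary Fourier transform,
$$S_{\rm rad}(\lambda)\|u\|_q^2\le\sum_{k,i}\pi_k(n-1,q)\,\delta_k^{-\gamma/q}\int\big(\Theta_0(\delta_k\xi)+\lambda\big)|\hat u_{k,i}|^2d\xi .$$
As $2<q<4$, we have $\log\pi_k(n-1,q)\le n\gamma\sum_{j<k}(j+\frac{n-1}4)^{-1}$. It follows that $\pi_k(n-1,q)\delta_k^{-\gamma/q}\le x_k^{Cn\gamma}$.

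If $Cn\gamma<2sH/(H+\lambda)$, we conclude that $J_\lambda(u)>S_{\rm rad}(\lambda)$ for every nonradial $u$. This proves (b). ∎

## 4. Uniform estimates and proof of Theorem 2

In this section $u$ is a minimizer, and
$$\lambda>0,\qquad c_0\gamma_*\le(1+\lambda)\gamma\le\gamma_* .\tag{4.1}$$
Constants may depend on $c_0>0$. The upper bound says that $\lambda\le\bar\lambda$.

**Lemma 3.** *We have*
$$\|u\|_2^2=e^{O(\gamma)},\qquad \int u^{q_*}dm=e^{O(\varepsilon)},\qquad \langle u,Pu\rangle\le1+C\varepsilon,$$
$$e^{-C\varepsilon}+\lambda e^{-C\gamma}\le S\le1+\lambda+C\varepsilon\gamma_* .$$
*In particular, $\gamma S\asymp\gamma_*$ and $S=1+\lambda+O(\varepsilon)$. If also $\lambda\ge e^{-C_1\gamma_*}\bar\lambda$, then*
$$|S-1-\lambda|+\operatorname{def}(u)\le C(C_1)\,\varepsilon\gamma_*.\tag{4.2}$$

*Proof.* Write $\|u\|_2^2=e^{\gamma x}$ and $\varepsilon'=2\varepsilon/q_*$. Hölder's inequality gives $\int u^{q_*}dm\ge e^{-\varepsilon x}$, so
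$$S\ge\operatorname{def}(u)+F(x),\qquad F(x)=e^{-\varepsilon'x}+\lambda e^{\gamma x}.$$
For bounded $x$,
$$F(x)=1+\lambda+(\lambda\gamma-\varepsilon')x+O(\varepsilon\gamma_*),\qquad\text{and}\quad\lambda\gamma-\varepsilon'\le\varepsilon\gamma_*/q_*.\tag{4.3}$$

Test $J_\lambda$ with $u_0=B/\|B\|_q\le1$. The function $k\mapsto\log\int u_0^k\,dm$ vanishes at $q$ and has two bounded derivatives on $[2,4]$. So the corresponding $x_0$ lies in $[0,C]$, and $\log\int u_0^{q_*}dm=-\varepsilon x_0+O(\varepsilon\gamma_*)$. Thus
$$S\le F(x_0)+C\varepsilon\gamma_*\le1+\lambda+C\varepsilon\gamma_* .$$

Next, $(H+\lambda)e^{\gamma x}\le S$, together with (2.3) and (4.1), gives $x\le C$. For $z\ge2$, the inequalities $\lambda\le\varepsilon/\gamma$ and $1-e^{-r}\le2r/(2+r)$ give
$$F(-z)-F(0)\ge\varepsilon'z\Big(1+\frac{\varepsilon'z}2-\frac{2+\gamma_*}{2+\gamma z}\Big)\ge\varepsilon\gamma_*\frac{z(z-2)}{8(1+z)}.$$
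Hence $x\ge-C$. The first assertions follow, using $\langle u,Pu\rangle=S-\lambda e^{\gamma x}$. Under the extra hypothesis, $|\lambda\gamma-\varepsilon'|\le C\varepsilon\gamma_*$, and (4.3) gives (4.2). ∎

Put $\mathcal E_1(h)=\mathcal E(h)+|h|_2^2$ and $\operatorname{Ent}(h^2)=\int h^2\log(h^2/|h|_2^2)\,d\mu$. Jensen's inequality gives
$$\operatorname{Ent}(h^2)\le\frac q\gamma|h|_2^2\log\frac{|h|_q^2}{|h|_2^2}.$$
Lemma 3 gives $S/S(\lambda)\le e^{C\gamma}$. So (2.7) yields
$$|h|_q^2\le e^{C\gamma}\big(|h|_2^2+\gamma\mathcal E(h)\big),\qquad\operatorname{Ent}(h^2)\le C\mathcal E_1(h).\tag{4.4}$$
If $u$ is an extremal, or if both $u$ and $h$ are radial, the factor $e^{C\gamma}$ is absent. In those cases
$$\operatorname{Ent}(h^2)\le4\mathcal E(h),\qquad\operatorname{Var}_\mu h\le\mathcal E(h).\tag{4.5}$$

We shall also prove
$$\int|W|h^2d\mu\le C\mathcal E_1(h).\tag{4.6}$$
Its proof uses only the case $\delta=0$ of the next lemma, which is a form of Herbst's argument.

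**Lemma 4.** *Let $0<v\in H^s$ be radial, let $g=u/v$, and let $A,j_0\ge1$. Suppose that $\mu(g\le A)\ge\frac12$ and that, weakly,*
$$Pv\ge\Big(\frac{Pu}u-\gamma Su^\gamma\big[(1+\delta)\log_+g+A+\delta|W|\big]\Big)v .$$
*If $\delta=0$, or if (4.6) holds and $0<\delta\le\delta(j_0)$, then $|g|_{j_0}\le C(A,j_0)$.*

*Proof.* For $M>1$ and $0<j\le j_0$, let $G=\min(\max(g,1),M)$, $\Psi=G^{j+1}-1$ and $c_j=\frac{j^2}{4(j+1)}$. By Cauchy–Schwarz on the interval between $g$ and $\tilde g$,
$$g\tilde g\,(G^{j/2}-\tilde G^{j/2})^2\le c_j(g-\tilde g)(\Psi-\tilde\Psi).$$
Both $u\Psi$ and $v\Psi$ are Lipschitz functions of $(u,v)$, so they lie in $H^s$. Therefore
$$\mathcal E(G^{j/2})\le\frac{c_j}{\gamma S}\big(\langle Pu,v\Psi\rangle-\langle Pv,u\Psi\rangle\big)\le c_j\int G^j\big[(1+\delta)(\log G+1)+A+\delta|W|\big]d\mu .$$
Here we used $(G/g)\log g\le\log G+1$ for $g\ge1$. Absorb the last term by (4.6) and apply (4.5):
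$$\operatorname{Ent}(G^j)\le\Big(1+\frac1{2j_0}\Big)\frac{j^2}{j+1}\int G^j(\log G+C)\,d\mu .$$
For $z(j)=j^{-1}\log\int G^jd\mu$, this reads
$$(j+1)z'\le\Big(1+\frac1{2j_0}\Big)(z+jz'+C).$$
Hence $z'\le4(z+C)$ on $(0,j_0]$.

Letting $j\to0$ gives $\operatorname{Var}_\mu\log G\le8(z(0)+C)$, where $z(0)=\int\log G\,d\mu$. Since $\mu(G\le A)\ge\frac12$, the variance is at least $\frac12(z(0)-\log A)_+^2$. So $z(0)\le C$. Apply Gronwall's lemma and let $M\to\infty$. ∎

**Moment bounds.** Take $v=e^{-3|T|/8}$. By (2.4) and Lemma 3, $(P+\lambda)v\ge Se^{-C\gamma}v$. Also
$$u^\gamma-e^{-C\gamma}\le\gamma u^\gamma(\log u+C),\qquad u\le g.$$
So the differential inequality of Lemma 4 holds with $\delta=0$.

By (2.3) and Lemma 3, $\mathcal E(T)\le C$. The inequality $u\tilde u(\log u-\log\tilde u)^2\le(u-\tilde u)^2$ similarly gives $\mathcal E(\log u)\le C$. Moreover $\int T\,d\mu=0$, and
$$\int\log u\,d\mu\le\varepsilon^{-1}\log\int u^{q_*}dm\le C.$$
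The Poincaré inequality in (4.5) now gives $\mu(g\le C)\ge\frac12$.

Lemma 4 therefore bounds $\int u^{q+j}e^{3j|T|/8}dm$ for every $j\ge1$. Taking $j$ large and using Hölder's inequality, we obtain
$$\|ue^{|T|/3}\|_k\le C_k\qquad(k\ge\tfrac12),\tag{4.7}$$
locally uniformly in $k$. Since $\cosh t\le e^{|T|/2}$, this has three consequences.

- The functions $T$, $X_i$, $u$ and $\log u$ are bounded in every $L^k(\mu)$, $k<\infty$.
- The weight $\varpi=\cosh t\,(1+u^{-\gamma})+u^{-p}$ is bounded in $L^{8/7}(\mu)$.
- For $\delta>0$, we have $\mu(|X_1|\le\delta)+\mu(|T|\le\delta)\le C\sqrt\delta$.

Note also that $|W|\le(1+u^{-\gamma})|\log u|$.

**Proof of (4.6).** Use $P\ge H$ and $S/(H+\lambda)\le1+C\gamma$ in (2.7). This gives $\int Wh^2d\mu\le C\mathcal E_1(h)$. The negative part satisfies $W_-\le\log(1+u)$, so the entropy inequality gives
$$\int W_-h^2d\mu\le\operatorname{Ent}(h^2)+|h|_2^2\log\int(1+u)\,d\mu\le C\mathcal E_1(h).\qquad∎$$

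**Lemma 5.** *Let $k\ge2$ and $h,V,F\ge0$, with $h$ in the domain of $\mathcal E$. Suppose that*
$$\mathcal Lh\le Vh+(1+|W|)F,\qquad \int Vf^2d\mu\le\delta\,\mathcal E(f)+A|f|_2^2\quad\text{for all }f.$$
*If $\delta\le\delta(k)$, then $|h|_k\le C(k,A)\big(|h|_1+|F|_{16k}\big)$.*

*Proof.* Normalize $|h|_1+|F|_{16k}=1$. Then $\int(1+|W|)F^kd\mu\le C$ by Hölder's inequality.

Let $h_M=\min(h,M)$ and $f=h\,h_M^{k/2-1}$, and test the inequality with $h\,h_M^{k-2}$. We have $\mathcal E(f)\le C_k\mathcal E(h,h\,h_M^{k-2})$. For any $\delta'>0$,
$$F\,h\,h_M^{k-2}\le Ff^{2-2/k}\le\delta'f^2+C_{\delta'}F^k.$$
Using (4.6) and absorbing, we get $\mathcal E(f)\le C(|f|_2^2+1)$.

If $|f|_2\ge1$, then (4.4) gives $\operatorname{Ent}(f^2)\le C|f|_2^2$. Jensen's inequality for the probability measure $f^2\mu/|f|_2^2$ then gives $\int f^{2/k}d\mu\ge c|f|_2^{2/k}$. Since $f^{2/k}\le h$, we have $|f|_2\le C$ in all cases. Let $M\to\infty$. ∎

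Combining Lemma 5 with the third consequence of (4.7), we obtain
$$\mathcal Lh=h\quad\Longrightarrow\quad|h|_k\le C_k\min\big(|X_1h|_1,\,|Th|_1\big).\tag{4.8}$$

**Proof of Theorem 2.** The instability statement is Lemma 2(a).

Let $u$ be a nonradial extremal with $\lambda\le\bar\lambda$. Then $\lambda>0$, and Lemma 2(b) gives (4.1) with an absolute $c_0$. Pairing (2.6) with $\Omega u\in\ker L$ gives the Kazdan–Warner identity
$$\int\cosh t\;\omega_1\,(\varepsilon Su^p-\gamma_*\lambda u)\,\Omega u\,dm=0.\tag{4.9}$$

Let $h=\Omega u/u\ne0$ and $\chi=\cosh t\,X_1h$. By Lemma 1, $\chi\ge0$ and $\mathcal Lh=h$. Identity (4.9) says that
$$\varepsilon S\int\chi\,d\mu=\gamma_*\lambda\int\chi\,(1+\gamma W)\,d\mu .$$
By (4.8) and the moment bounds,
$$\int\chi|W|\,d\mu\le\int\varpi\,|X_1h\log u|\,d\mu\le C|h|_{16}\le C\int\chi\,d\mu .$$
Thus $\gamma_*\lambda\ge\varepsilon Se^{-C\gamma}$. The lower bound for $S$ in Lemma 3 gives
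$$\lambda(\gamma_*-\varepsilon e^{-C\gamma})\ge\varepsilon e^{-C\gamma_*}.$$
The bracket is at most $\gamma(1+C\varepsilon)$. Hence $\lambda>e^{-C_1\gamma_*}\bar\lambda$ for an absolute constant $C_1$. ∎

## 5. The limit $\varepsilon\to0$

Call $[e^{-C_1\gamma_*}\bar\lambda,\bar\lambda]$ the *window*. There, Section 4 applies to all minimizers with $c_0=e^{-2C_1}$, and (4.2) holds. For a minimizer $u$, define $\theta_u$ by
$$\gamma_*\lambda=\varepsilon S(1+\gamma\theta_u),\quad\text{so that}\quad\varepsilon Su^p-\gamma_*\lambda u=\varepsilon\gamma S\,u\,(\ell(u)-\theta_u).\tag{5.1}$$
With $x=\lambda/\bar\lambda$, the definition is equivalent to $x-(S-\lambda)=\theta_u\big(\varepsilon x+\gamma(S-\lambda)\big)$. So for small $\varepsilon$, (4.2) gives
$$\frac{\gamma S}{\gamma_*}=1+O(\varepsilon),\qquad\theta_u=\frac{\lambda/\bar\lambda-1}{\gamma_*}+O(\varepsilon).\tag{5.2}$$

Consider any sequence of parameters $(n,s,q)$ with $\varepsilon\to0$. We omit the index and pass to subsequences freely. We may assume that either $n$ is fixed and $s$ converges in $[0,1]$, or $n\to\infty$. The numbers $\gamma$ and $\gamma_*$ have the same limit. In limiting formulas, the symbols $s,a,\gamma,p,q,\ell$ denote their limits, with $\ell=\log$ if $\gamma=0$.

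Regard functions of $(t,\omega_n)$ as functions of
$$(Y,Z)=\sqrt{n+1}\,(y_n,y_{n+1})\in\mathbb R^2.$$
The law of $(Y,Z)$ under $\nu$ converges, in total variation and with all moments, to a measure $\nu_\infty$. If $n\to\infty$, this is the standard Gaussian. *Convergence of functions means convergence in $\nu_\infty$-measure.* The functions $B$ and
$$\sigma=\sqrt{n+1}\,\cosh t\;\omega_n$$
converge, and we use the same letters for their limits. If $n\to\infty$, these are $e^{-Z^2/4}$ and $Y$.

Let
$$\mathcal E_0(f)=\gamma_*^{-1}\Big(\langle Bf,P(Bf)\rangle-\int f^2d\nu\Big).$$
On orthogonal polynomials of degree $k$ in $(Y,Z)$, this form has the eigenvalue
$$e_k=\frac1{\gamma_*}\Big(\prod_{i<k}\Big(1+\frac{\gamma_*a}{a+i}\Big)-1\Big).$$
We have $e_0=0$, $e_1=1$ and $e_k\ge1+\frac12+\dots+\frac1k$. The eigenvalues and the orthonormal polynomials converge. They define an operator $\mathcal L_\infty$ on $L^2(\nu_\infty)$, with form $\mathcal E_\infty$, and
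$$\ker(\mathcal L_\infty-1)=\operatorname{span}\{Y,Z\}.\tag{5.3}$$

Since $e_k\to\infty$ uniformly, truncating the polynomial expansion gives the following compactness property. If $\int f^2d\nu+\mathcal E_0(f)$ is bounded, then a subsequence of $f$ converges, and so do all its polynomial coefficients. The limit $f_\infty$ satisfies $\mathcal E_\infty(f_\infty)\le\liminf\mathcal E_0(f)$.

For $\rho\ge0$, set
$$g_\rho=(\cosh\rho-y_n\sinh\rho)^{-a}\quad(n\text{ fixed}),\qquad g_\rho=e^{\rho Y-\rho^2}\quad(n\to\infty).$$
These functions satisfy
$$\mathcal L_\infty g_\rho=g_\rho\,\ell(g_\rho),\qquad\int g_\rho^q\,d\nu_\infty=1.\tag{5.4}$$

**Lemma 6.** *Along a subsequence, minimizers in the window satisfy $u/B\to g_\rho$ for some $\rho\ge0$. The law of $(Y,Z)$ under $\mu$ tends to $g_\rho^q\nu_\infty$ in total variation. For radial minimizers, $\rho=0$.*

*Proof.* Let $f=u/B$. Since $\int u^{q_*}dm=1+O(\varepsilon)$, we have $\|u\|_{q_*}^2=\int u^{q_*}dm+O(\varepsilon\gamma_*)$. By (4.2),
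$$\mathcal E_0(f)=\int u^2\,\frac{u^{\gamma_*}-B^{\gamma_*}}{\gamma_*}\,dm+O(\varepsilon).$$
By (4.7), this integrand and $u^q$ are uniformly integrable, with uniformly small tails in $T$. So a subsequence of $f$ converges to some $f_\infty\ge0$ with
$$\int f_\infty^q\,d\nu_\infty=1,\qquad\mathcal E_\infty(f_\infty)\le\int f_\infty^2\,\ell(f_\infty)\,d\nu_\infty .$$

The reverse inequality is one of three sharp inequalities whose equality cases are known.

- For fixed $n$ and limit $s>0$, it is (2.5). Equality holds only for $c(1-\zeta\cdot y)^{-a}$ with $|\zeta|<1$ [L].
- For fixed $n$ and limit $s=0$, it is Beckner's conformal logarithmic Sobolev inequality. Equality holds only for the same functions, with $a=n/2$ [B2; see also FKT].
- For $n\to\infty$, it is the Gaussian logarithmic Sobolev inequality. Equality holds only for exponentials of affine functions [C].

The normalization and the symmetries in Lemma 1 force $f_\infty=g_\rho$. Scheffé's lemma gives the convergence of the measures. ∎

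From now on $U$ is a radial minimizer for a parameter $\Lambda$ in the window, with energy $S_U$. **The symbols $\mu,\mathcal E,\mathcal L,W,\varpi$ refer to $U$.**

Call a sequence $h$ *tame* if $\limsup|h|_k<\infty$ for every finite $k$. Call it *$W$-tame* if it is bounded by $1+|W|$ times a tame sequence. If a convergent sequence is bounded by $\varpi$ times a tame sequence, then its $\mu$-integrals converge, by uniform integrability.

**Lemma 7.** *Let $h=h(Y,Z)$ be tame and in the domain of $\mathcal E$, with $\mathcal Lh$ being $W$-tame. Then a subsequence converges to some $h_\infty$. If also $\mathcal Lh\to F$, then $\mathcal L_\infty h_\infty=F$ when tested against polynomials.*

*Proof.* By (2.7),
$$\frac{\gamma S_U}{\gamma_*}\mathcal E(h,h_1)=\mathcal E_0\Big(\frac{Uh}B,\frac{Uh_1}B\Big)+\int\Xi\,h\,h_1U^{-\gamma}d\mu,$$
where
$$\Xi=\frac{B^{\gamma_*}-1}{\gamma_*}-\frac{\gamma S_U}{\gamma_*}\ell(U)+\frac{1+\Lambda-S_U}{\gamma_*}.$$
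The sequence $\Xi$ is tame. It tends to $0$ by (4.2), (5.2) and Lemma 6.

Taking $h_1=h$ bounds $\mathcal E_0(Uh/B)$, and $\int(Uh/B)^2d\nu\le\int h^2U^{-\gamma}d\mu$ is bounded too. This gives compactness, since $U/B\to1$.

Now take $h_1=B\varphi/U$ with $\varphi$ a polynomial. Both $h_1\mathcal Lh$ and $\Xi hh_1U^{-\gamma}$ are bounded by $\varpi$ times a tame sequence, so we may pass to the limit. ∎

Define
$$[F]=\int\sigma FU^{-\gamma}d\mu,\qquad[F]_\infty=\int\sigma FB^{-\gamma}d\nu_\infty .$$
If $F$ is tame and $F\to F_\infty$, then $[F]\to[F_\infty]_\infty$.

For a function $g$, let $g^\sharp$ be its reflection in $Y$, and let $g_e$ and $g_o$ be its even and odd parts in $Y$. Write
$$\overline{\varphi(g)}=\frac12\int_{-1}^1\varphi(g_e+\xi g_o)\,d\xi .$$

Let $u=Ug$ be a nonradial extremal, and let $\Phi(x)=\int_0^xz\,\ell(z)\,dz$. Integrating (4.9) by parts and using (5.1) gives $\int\sigma\big(\Phi(u)-\theta_uu^2/2\big)dm=0$. Since $\sigma$ is odd, this is equivalent to
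$$\theta_u=\frac{\big[\,g_o\,\overline{g\,\ell(Ug)}\,\big]}{[\,g_og_e\,]}.\tag{5.5}$$
Let $\theta(\rho)$ be the same quotient formed with $[\cdot]_\infty$, $B$ and $g_\rho$. Its limit at $\rho=0$ is $\theta(0)=[Y\ell(B)]_\infty/[Y]_\infty$.

**Lemma 8.** *We have $\theta(\rho)>\theta(0)$ for $\rho>0$, and $\lim_{\rho\to0}(\theta(\rho)-\theta(0))/\rho^2>0$.*

*Proof.* First let $n$ be fixed and $s>0$. Then $1+\gamma\theta(\rho)=2I(n)/(qI(2a))$, where
$$I(\alpha)=\int\cosh t\;\omega_n\,(\cosh\rho\cosh t-\omega_n\sinh\rho)^{-\alpha}dm .$$
Put $M_\alpha=\int(\cosh t)^{-\alpha}dm$, so that $M_n=1$. Expand in powers of $\tanh\rho$, using
$$\int\omega_n^{2j+2}d\omega=\frac{(3/2)_j}{n\,(n/2+1)_j},\qquad M_{\alpha+2j}=M_\alpha\frac{(\alpha/2)_j}{((\alpha+1)/2)_j}.$$
Together with Pfaff's transformation, this gives
$$\begin{aligned}I(\alpha)&=\frac{\alpha M_\alpha\tanh\rho}{n\cosh^\alpha\rho}\;{}_2F_1\big(\tfrac\alpha2,\tfrac\alpha2+1;\tfrac n2+1;\tanh^2\rho\big)\\&=\frac{\alpha M_\alpha\tanh\rho}n\;{}_2F_1\big(\tfrac\alpha2,\tfrac{n-\alpha}2;\tfrac n2+1;-\sinh^2\rho\big).\end{aligned}$$
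Let $\mathsf b$ be a random variable with law $\mathrm{Beta}(a,s+1)$. By Euler's integral,
$$\frac1{1+\gamma\theta(\rho)}=M_{2a}\,\mathbb E\,(1+\mathsf b\sinh^2\rho)^{-s}.$$

For $s=0$, letting $s\to0$ in this formula gives
$$\theta(\rho)=\theta(0)+\tfrac n4\,\mathbb E\log(1+\mathsf b\sinh^2\rho).$$

In the Gaussian case, $\Phi(x)=\frac12x^2\log x-\frac14x^2$, and direct integration gives $\theta(\rho)=\theta(0)+\rho^2$. Each of the three formulas has the stated properties. ∎

## 6. Proof of Theorem 1

**Proposition 9.** *Along a sequence with $\varepsilon\to0$, let $U$ be a stable radial minimizer for $\Lambda$, and let $u$ be a nonradial extremal for $\lambda$. Assume that both parameters lie in the window. Then, along a subsequence,*
$$\lambda>\Lambda\qquad\text{and}\qquad\limsup\theta_U\le\theta(0)\le\liminf\theta_u .$$

*Proof.* **Step 1: stability bounds $\theta_U$ from above.**

Let $E$ be the lowest eigenvalue of $\mathcal L$ on functions of $(Y,Z)$ that are odd in $Y$ and even in $Z$. Let $\phi$ be an eigenfunction with $|\phi|_2=1$. Stability and (3.1) give
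$$0\le n(E-1)|y_n|_2^2\le\sum_{i=1}^{n+1}\big(\mathcal E(y_i)-|y_i|_2^2\big)\le\frac{\gamma_*}{(1+\Lambda)\gamma}-1\longrightarrow0 .$$
Since $n|y_n|_2^2=\int(\cosh t)^{-2}d\mu\ge c$, we get $E\to1$. By Lemma 5, $\phi$ is tame. By Lemma 7 and (5.3), $\phi\to Y$ after a choice of sign.

Pair (2.6), for $U$ and $i=n$, with $U\phi$. With $h=U_t/U$, this gives
$$(E-1)\int\sigma\phi\Big(1+\frac{h\tanh t}a\Big)d\mu=\varepsilon\,\big[\phi\,(\ell(U)-\theta_U)\big].$$
We have $\mathcal Lh=h$ and $|Th|_1=-\int Th\,d\mu=\sqrt n/q$. So $h/a$ is tame by (4.8). Replacing $\phi$ by $Y$ therefore changes the integral on the left by $o(1)$. Since $\sigma Y=(n+1)\omega_n^2$, an integration by parts shows that the resulting integral equals
$$\frac{n+1}n\Big(1-\frac1{aq}\int(\cosh t)^{-2}d\mu\Big)\ge\frac12 .$$
Also $[\phi]\to[Y]_\infty>0$. Hence, eventually,
$$\theta_U\le\theta_\phi:=\frac{[\phi\,\ell(U)]}{[\phi]},\qquad\text{and}\quad\theta_\phi\to\theta(0).\tag{6.1}$$

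**Step 2: the quotient $g=u/U$.**

Let $S_u=S(\lambda)$, and put
$$R=\frac{S_u}{S_U},\qquad\tau=\frac{\Lambda-\lambda}{S_U},\qquad\eta=\frac{R+\tau-1}\gamma .$$
The definition of the window and (4.2) give $\tau,\eta=O(\varepsilon)$. The two Euler–Lagrange equations give
$$\mathcal Lg=R\,g\,\ell(g)+\eta g+\tau Wg,\tag{6.2}$$
and also
$$\frac{Pu}u-\frac{PU}U=\gamma S_Uu^\gamma\Big(\frac{1-g^{-\gamma}}\gamma+\eta+\tau\,\frac{u^{-\gamma}-1}\gamma\Big).$$
By Lemma 6, $g\to g_\rho$ for some $\rho\ge0$, and $g$ has a bounded median under $u^qm$. So Lemma 4 applies to $u$, with $v=U$ and $\delta=O(\varepsilon)$. As $u^qm=g^q\mu$, it shows that $g$ is tame.

From (5.1),
$$\theta_u-\theta_U=-\frac{1+\gamma\theta_U}R\Big(\eta+\tau\,\frac{S_U-\Lambda}{\gamma\Lambda}\Big).$$
Here $1+\gamma\theta_U\asymp1$, $\gamma\Lambda\asymp\varepsilon$ and $S_U-\Lambda\to1$. Together with (6.1), this gives
$$\lambda\le\Lambda\quad\Longrightarrow\quad\theta_u-\theta_\phi\le C|\eta|-c\,\frac{|\tau|}\varepsilon.\tag{6.3}$$

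If $\rho>0$, then (5.5) and Lemma 8 give $\theta_u\to\theta(\rho)>\theta(0)$. By (6.3), eventually $\lambda>\Lambda$, and we are done. From now on $\rho=0$, that is, $g\to1$.

**Step 3: the sizes of the even and odd parts.**

We first show that $\log g$ is tame. For $h_\delta=(-\log(g+\delta))_+$ with $\delta>0$, Kato's inequality, (6.2) and $\ell\ge\log$ give
$$\mathcal Lh_\delta\le2h_\delta+C(1+|W|).$$
By Lemma 5, $|h_\delta|_k\le C_k(1+|h_\delta|_1)$. On the other hand,
$$|h_\delta|_1\le1+|h_\delta|_k\,\mu(g<1/e)^{1/2},\qquad\mu(g<1/e)\to0.$$
Absorbing and letting $\delta\to0$ proves the claim.

Let $G=\max(g,g^\sharp,1)$. For fixed $\delta\in(0,1)$, the inequalities of Bernoulli and Hölder give
$$\int\Big(1+\frac{\gamma\,\ell(G)}\delta\Big)f^2d\mu\le|G^{1/\delta}|_q^\gamma\,|f|_q^2 .$$
Since $|G^{1/\delta}|_q\to1$, (4.4) yields $\int\ell(G)f^2d\mu\le C\delta\,\mathcal E_1(f)$ eventually. Hence for every $k$, Lemma 5 eventually applies to the potential
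$$V_*=C(1+\ell(G))+|\tau W|.$$

Write (6.2) as $(\mathcal L-1)(g-1)=N(g)$, where
$$N(x)=N_0(x)+\eta x^p+\tau x\,(W-\ell(x)),\qquad N_0(x)=x\,\ell(x)-(x-1),\qquad N_0'=p\,\ell .$$
Put $r=g_e-1$. Taking odd and even parts gives
$$(\mathcal L-1)g_o=Vg_o\quad\text{with }V=\overline{N'(g)},\qquad(\mathcal L-1)r=\tfrac12\big(N(g)+N(g^\sharp)\big).\tag{6.4}$$
Let
$$\beta=|g_o|_2,\qquad d=\beta^2+|\tau|+|\eta|+|r|_2\to0.$$
We have $\beta>0$, because $u$ is nonradial and monotone in $\omega_n$. Since $1+V\le V_*$, Lemma 5 applied to $|g_o|$ shows that $g_o/\beta$ is tame.

For the even part we use two elementary bounds, both uniform in $\gamma\le2$:
$$0\le N_0(x)\le C|x-1|\,(1+\ell(x)_+),\qquad N_0(x)\le C(x-1)^2(1+x).$$
Apply the first where $|r|\ge|g_o|$ and the second elsewhere. This gives $\mathcal L|r|\le V_*|r|+d\,(1+|W|)F$ with $F$ tame. By Lemma 5, $r/d$ is tame. In particular, $(g-1)/\sqrt d$ is tame.

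**Step 4: expansion to order $d$.**

Uniformly for $x>0$,
$$N_0(x)=\tfrac p2(x-1)^2+O(|x-1|^3),$$
$$\ell(x)=(x-1)+\tfrac{\gamma-1}2(x-1)^2+O\big(|x-1|^3(1+|\log x|)\big).$$
By Step 3, the remainders at $x=g_e+\xi g_o$ are $d^{3/2}$ times a tame sequence, uniformly for $|\xi|\le1$. Thus $V/d$ is $W$-tame. Lemma 7, (5.3) and $Yg_o\ge0$ then give $g_o/\beta\to Y$.

Using Lemma 7 again, pass to a subsequence along which
$$\beta^2/d\to\beta_0,\qquad\tau/d\to\tau_0,\qquad\eta/d\to\eta_0,\qquad r/d\to\psi .$$
The function $\psi$ is even in $Y$ and in $Z$, and
$$\beta_0+|\tau_0|+|\eta_0|+\|\psi\|_{L^2(\nu_\infty)}=1.\tag{6.5}$$
Let $W_\infty$ be the limit of $W$. The second equation in (6.4) and the constraint $\int g^qd\mu=1$ give
$$(\mathcal L_\infty-1)\psi=\tfrac p2\beta_0Y^2+\eta_0+\tau_0W_\infty,\qquad\int\psi\,d\nu_\infty=-\tfrac p2\beta_0 .\tag{6.6}$$
Moreover,
$$V/d\to V_0=p\psi+\tfrac{p(\gamma-1)}6\beta_0Y^2+p\eta_0+\tau_0(W_\infty-1).$$

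Decompose $g_o/\beta=\alpha\phi+\zeta$, with $\zeta\perp\phi$ in $L^2(\mu)$. Testing the first equation in (6.4) with $\phi$ gives $\alpha(E-1)=\int V\phi\,g_o/\beta\,d\mu=O(d)$. Therefore
$$(\mathcal L-1)\zeta=Vg_o/\beta-\alpha(E-1)\phi$$
is $d$ times a $W$-tame sequence.

Suppose that $|\zeta|_2/d$ were unbounded. By Lemmas 5 and 7, a subsequence of $\zeta/|\zeta|_2$ would converge to a nonzero element of $\ker(\mathcal L_\infty-1)$ that is odd in $Y$ and orthogonal to $Y$. This contradicts (5.3). So $\zeta/d$ is tame, and along a subsequence it converges to a function $\zeta_0$, odd in $Y$, with
$$(\mathcal L_\infty-1)\zeta_0=V_0Y-\Big(\int V_0Y^2d\nu_\infty\Big)Y,\qquad\zeta_0\perp Y.\tag{6.7}$$

We now insert these expansions in (5.5). We use the identities
$$\ell(Ug)=\ell(U)+U^\gamma\ell(g),\qquad g_eg_o/\beta=\alpha\phi+\zeta+rg_o/\beta,\qquad[\phi\,(\ell(U)-\theta_\phi)]=0,$$
and the convergence $\overline{g\,\ell(g)}/d\to\psi+\frac p6\beta_0Y^2$. The result is
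$$\frac{\theta_u-\theta_\phi}d\longrightarrow\theta_1:=\frac{\big[(\zeta_0+\psi Y)(\ell(B)-\theta(0))+B^\gamma Y(\psi+\frac p6\beta_0Y^2)\big]_\infty}{[Y]_\infty}.\tag{6.8}$$
In particular $\theta_u\to\theta(0)$. It remains to prove that $\lambda>\Lambda$.

**Step 5: the sign.**

Suppose that $\lambda\le\Lambda$ along a subsequence. By (6.3) and (6.8), $|\tau|/(\varepsilon d)$ is bounded, so $\tau_0=0$. Integrate the first equation in (6.6) and compare it with the second. Since $\int Y^2d\nu_\infty=1$, we get $\eta_0=0$. Now (6.3) gives
$$\theta_1\le0 .$$
Also $\beta_0>0$, since otherwise (6.6) and (5.3) would force $\psi=0$, contradicting (6.5).

To find the sign of $\theta_1$, compare with the exact family $g_\rho$ as $\rho\to0$. Let $\beta(\rho)$ be the $L^2(\nu_\infty)$ norm of its odd part, so that $\beta(\rho)\sim c\rho$ with $c>0$. Its Taylor expansion has the form
$$(g_\rho)_e=1+\beta(\rho)^2\psi^*+O(\rho^4),\qquad\frac{(g_\rho)_o}{\beta(\rho)}=Y+\beta(\rho)^2\zeta^*+O(\rho^4)$$
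in every $L^k(\nu_\infty)$ with $k<\infty$.

By (5.4), the pair $(\psi^*,\zeta^*)$ solves (6.6) and (6.7) with $\beta_0=1$ and $\tau_0=\eta_0=0$. By (5.3) and parity, these equations determine their solution. Hence $(\psi,\zeta_0)=\beta_0(\psi^*,\zeta^*)$. Expanding $\theta(\rho)$ exactly as in (6.8) and using Lemma 8, we find
$$\theta_1=\beta_0\lim_{\rho\to0}\frac{\theta(\rho)-\theta(0)}{\beta(\rho)^2}>0 .$$
This contradiction proves the proposition. ∎

**Proof of Theorem 1.** Let $\Sigma$ be the set of $\Lambda$ for which some radial minimizer is stable. By Theorem 2, $\Sigma$ contains every admissible parameter below the window, and none that is at least $\bar\lambda$.

Suppose that $\Lambda\in\Sigma$ and that a nonradial extremal exists for some $\lambda\le\Lambda$. Then both parameters lie in the window. By Proposition 9, this cannot happen along a sequence with $\varepsilon\to0$. So there is an absolute $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$,
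$$\Lambda\in\Sigma,\ \ \lambda\le\Lambda\quad\Longrightarrow\quad\text{every extremal for $\lambda$ is radial.}\tag{6.9}$$

Let $\lambda_*=\sup\Sigma$. Assertion 2 holds by definition. By (6.9), $S(\lambda)=S_{\rm rad}(\lambda)$ for $\lambda<\lambda_*$. Both functions are concave, hence continuous, so they also agree at $\lambda_*$. A radial minimizer at $\lambda_*$ is therefore an extremal, and so it is stable. Thus $\lambda_*\in\Sigma$ and $0<\lambda_*<\bar\lambda$, and (6.9) gives assertion 1.

For the asymptotic formula, take any sequence with $\varepsilon\to0$. Apply Proposition 9 with $\Lambda=\lambda_*$ and with $\lambda\in(\lambda_*,\bar\lambda)$ chosen so that $\lambda-\lambda_*\le\varepsilon\gamma_*\bar\lambda$. By (5.2), along a subsequence,
$$\frac{\lambda_*/\bar\lambda-1}{\gamma_*}\to\theta(0).$$
On the other hand, $c_{n,s}=1/\int B^2dm$, and $\sigma Y$ does not depend on $t$. Hence
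$$\frac{c_{n,s}-1}{\gamma_*}=\frac{\int B^2\,\gamma_*^{-1}(B^{\gamma_*}-1)\,dm}{\int B^2\,dm}\longrightarrow\frac{[Y\ell(B)]_\infty}{[Y]_\infty}=\theta(0).$$
The sequence was arbitrary, so $\lambda_*/\bar\lambda=c_{n,s}+o(\gamma_*)$ uniformly. ∎
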